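\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\sT}{\mathscr T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\diag}{diag}

\title{Independent Component Analysis with Subquadratic Sample Size:\\ Trading Computation for Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the sample size $n$ needed for independent component analysis (ICA) in dimension $d$ depends on the computing budget. Auddy and Yuan attained the minimax rate $\sqrt{d/n}$ in polynomial time when $n\gtrsim d^2$ and the sources have more than eight moments. We show that this is one point on a curve. For every $2\le q\le d$, we construct an estimate that runs in time $d^{O(q)}$, apart from a factor nearly linear in $n$, and attains the minimax rate once $n\gtrsim d^2/q$. No logarithmic factor is lost, and $4+\epsilon$ moments suffice. Thus $\gamma d^2$ observations are enough in polynomial time for every fixed $\gamma>0$, and $d^{2-\beta}$ are enough in subexponential time. In the other direction, when the mixing matrix is Haar distributed, polynomials of degree $D\lesssim d^{1/3}$ have asymptotically trivial mean squared error if $n\lesssim d^2/D$. This extends to $D\lesssim d$ for polynomials of bounded degree in each observation.
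\end{abstract}

\section{Introduction}

Independent component analysis (ICA) models a random vector $X\in\RR^d$ as $X=AS$, where the coordinates of $S$, called sources, are independent and $A$ is an unknown invertible mixing matrix. For non-Gaussian sources the columns of $A$ are identifiable up to order and scale \citep{comon}, and methods such as FastICA \citep{hyv} are in routine use in signal processing and neuroimaging. When $d$ is large, both the sample size and the running time become concerns, and the two are linked.

Our starting point is the work of \citet{ay}. For sources with nonvanishing excess kurtosis and $8+\epsilon$ moments, they identified $\sqrt{d/n}$ as the minimax rate and gave two estimates that attain it. One needs only $n\gtrsim d$ but examines exponentially many directions. The other runs in polynomial time but needs $n\ge Cd^2$ for a large constant $C$. They also argued that polynomials of logarithmic degree fail when $n\lesssim d^2/\log^{10}d$. This leaves open whether anything faster than exhaustive search works for $d\ll n\ll d^2$, and whether the constant $C$ marks a real barrier.

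We answer both questions. For each level $2\le q\le d$, we give an estimate that attains the minimax rate when $n\gtrsim d^2/q$, at a cost polynomial in $n$ and $\binom{d+q}{q}$. It needs only $4+\epsilon$ moments, and the covariance matrix may be unknown. The choices $q=2$ and $q=d$ give the two sample sizes of Auddy and Yuan under a weaker assumption. A large constant $q$ gives polynomial time with an arbitrarily small multiple of $d^2$ observations.

We complement this with a lower bound of the same shape. When $A$ is Haar distributed, polynomials of degree $D\lesssim d^{1/3}$ cannot estimate the fourth cumulant tensor if $n\lesssim d^2/D$. At logarithmic degree the threshold is $d^2/\log d$. The proof rests on a bound for joint cumulants of a Haar orthogonal matrix that holds up to order proportional to $d$.

Our estimate lifts the fourth moments to symmetric tensors of order $q$. This idea comes from the Kikuchi hierarchy of \citet{wem} and its bosonic form due to \citet{hastings}, both developed for tensor PCA. Bounds without logarithmic losses were obtained for tensor PCA by \citet{kx} and \citet{bknpw}, and for sparse XOR constraints by \citet{sh}. \citet{jmx} found a related trade-off, up to logarithms, for decomposing a random overcomplete tensor that is observed exactly. These results do not cover ICA. There the noise is a sum of heavy-tailed terms built from the unknown sources, and a single observation creates a spurious eigenvalue that exceeds the signal when $n\ll d^2$. We remove these eigenvalues by pairing the observations and capping half of each summand, in the spirit of \citet{minsker}. The pairing also supplies independent signs, which permit a moment comparison modeled on \citet{ht}, \citet{buchholz} and \citet{bvh}. Our rounding step adapts the Gaussian rounding of \citet{mss}. The lower bound combines the cumulant inequality of \citet{sw} with orthogonality relations of the kind that \citet{cm} used for Haar moments.

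Among other work, the quadratic threshold is well documented when only one direction is non-Gaussian \citep{mw,dh,rbg}. Those models fall outside the class considered here, in which every source is non-Gaussian. \citet{agnr} handle heavier tails than we do, with polynomial sample size but no claim of rate optimality. Finally, \citet{vx} announced a polynomial-time method with nearly linear sample size. It divides by the empirical characteristic function at a point whose squared norm is $d/\mathrm{polylog}(d)$. The population value there is $\exp(-d/\mathrm{polylog}(d))$, far below the sampling error. We have been unable to validate their bound and do not regard it as established.

Section~\ref{sec:lower} describes the model and gives the lower bound. Section~\ref{sec:upper} constructs the estimate and states the main result, Theorem~\ref{th:main}. Section~\ref{sec:concl} lists what remains open, and the Appendix contains the proofs.

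\section{Setup and Computational Limits}\label{sec:lower}

\subsection{Setup}

We observe independent copies $X_1,\dots,X_n$ of $X=AS$, where $A=[a_1,\dots,a_d]$ is invertible. The sources are independent, with mean zero and variance one. For some $0<\epsilon\le1$ and some integer $M\ge2$, we assume that
\begin{equation}\label{eq:class}
|\kappa_j|\ge 1/M,\qquad \EE|S_j|^{4+\epsilon}\le M,\qquad\text{where }\kappa_j=\EE S_j^4-3 .
\end{equation}
In particular $|\kappa_j|\le M$. The class of \citet{ay} satisfies \eqref{eq:class} with suitable constants. We use their losses
\[
\ell_M(\hat A,A)=\min_\pi\max_j\sin\angle(\hat a_{\pi(j)},a_j),\qquad
\ell_A^2(\hat A,A)=\min_\pi\frac1d\sum_j\sin^2\angle(\hat a_{\pi(j)},a_j),
\]
where $\pi$ ranges over permutations, so that $\ell_A\le\ell_M$. By their Theorem~2.1, the rate $\sqrt{d/n}$ cannot be improved under either loss. (Statement numbers refer to the arXiv version of that paper.) We write $\|\cdot\|$ for the Euclidean and operator norms, $\circ$ for the outer product, and $P_w^\perp$ for the projection onto $w^\perp$.

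\subsection{Low-Degree Lower Bounds}

In this subsection $A$ is Haar distributed on the orthogonal group. Since its columns have no labels or signs, the natural targets are the tensors
\[
\sT_p=\sum_{j=1}^d a_j^{\circ p},\qquad p\text{ even}.
\]
For identically distributed sources, $\sT_4$ is a multiple of the fourth cumulant tensor of $X$, and $\|\sT_4\|_F^2=d$. Estimating $\sT_4$ is no harder than estimating $A$: an orthogonal $\hat A$ with $\ell_A(\hat A,A)\le\eta$ gives $\|\sum_j\hat a_j^{\circ4}-\sT_4\|_F^2\le4\eta^2d$.

For $1\le D_0\le D$, let $\RR_{D,D_0}$ be the set of polynomials in $X_1,\dots,X_n$ of total degree at most $D$ and of degree at most $D_0$ in each single $X_i$.

\begin{theorem}\label{th:lower}
Let the sources be independent copies of $\xi+\sigma Z$, where $\sigma>0$, $Z$ is standard normal, and $\xi$ is symmetric, independent of $Z$, and satisfies $\EE e^{|\xi|/L}\le2$. There are $c,C>0$, depending only on $\sigma$ and $L$, with the following property. Suppose that
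\begin{equation}\label{eq:hard}
nD\le cd^2\qquad\text{and}\qquad DD_0^2\le cd .
\end{equation}
Then for every even $4\le p\le cd$ and every order-$p$ tensor $F$ with entries in $\RR_{D,D_0}$,
\[
|\EE\ip{F}{\sT_p}|\le 2d\,(Cp/d)^{p/4}\,(\EE\|F\|_F^2)^{1/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:lower}
Under the assumptions of Theorem~\ref{th:lower}, every fourth-order tensor $F$ with entries in $\RR_{D,D_0}$ and every vector $\hat u$ with entries in $\RR_{D/6,D_0/6}$ satisfy
\[
\EE\|F-\sT_4\|_F^2\ge d-C,\qquad
\EE\max_j\ip{\hat u}{a_j}^6\le Cd^{-1/2}\,(\EE\|\hat u\|^{12})^{1/2}.
\]
\end{corollary}

The zero estimate has squared error $d$, so these polynomials remove only a fraction $O(1/d)$ of the error. Taking $D_0=D$ covers all polynomials of degree $D\lesssim d^{1/3}$. Taking $D_0$ bounded, which includes polynomials in the sample moments of any fixed order, allows $D\lesssim d$. An example of a source that also satisfies \eqref{eq:class} is the normalized sum of a Rademacher variable and a standard normal one.

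Theorem~2.4 of \citet{ay} concerns $D\lesssim\log d$ and $n\lesssim d^2/\log^{10}d$. It is phrased through the angle loss of an unnormalized polynomial. Ours is a mean square statement in the sense of \citet{sw}, so it does not formally contain theirs. Their argument, in the arXiv version that we have examined, passes to a test between two fixed matrices $P$ and $Q$. Such a test appears too easy for the purpose. If $p_1$ is a column in which they differ, the degree-four statistic $\sum_i(p_1^\top X_i)^4$ shifts by order $\sqrt n$ standard deviations, whatever the dimension. We therefore work with a random $A$, and the main task is to control its cumulants.

\begin{lemma}\label{lem:haar}
Let $r_0,\dots,r_m$ be positive even integers with sum $K\le d/500$. Let $\alpha^i\in[d]^{r_i}$, and let $\alpha\in[d]^K$ be their concatenation. If $b\sim N(0,400I_d/d)$, then
\[
\big|\cum\big(\sT_{r_0}(\alpha^0),\dots,\sT_{r_m}(\alpha^m)\big)\big|\le d\;\EE\prod_{h=1}^Kb_{\alpha_h}.
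\]
\end{lemma}

In words, the $d$ dependent columns can be replaced by a single Gaussian direction, at the cost of a factor $d$ and a change of variance.

\section{Minimax Optimal ICA with Fewer Observations}\label{sec:upper}

The estimate has three parts: a lifted moment matrix, an initialization that extracts every column to constant accuracy, and a fixed-point iteration. From now on, constants and tuning parameters depend only on $\epsilon$ and $M$ unless stated otherwise.

\subsection{Pre-whitening and Lifted Moments}

We first replace disjoint pairs of observations $X,X'$ by $(X-X')/\sqrt2$. This makes the sources symmetric and halves their kurtoses, so \eqref{eq:class} holds with a larger $M$. We keep the notation $X,S,\kappa_j,M$ for the new quantities and split the new observations into three batches of size $n_0=\lfloor n/6\rfloor$.

Let $\hat\Sigma$ be the second moment matrix of the first batch. We multiply the other two batches by $\hat\Sigma^{-1/2}$, so that they consist of copies of
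\[
\tilde X=BS,\qquad B=[b_1,\dots,b_d]=\hat\Sigma^{-1/2}A .
\]
Let $O=[o_1,\dots,o_d]$ be the orthogonal polar factor of $B$.

\begin{lemma}\label{lem:white}
If $n\ge Cd$, then with probability at least $1-1/d-Cn^{-\epsilon/4}$,
\[
\Big\|\frac1{n_0}\sum_{i\le n_0}S_iS_i^\top-I\Big\|\le C\sqrt{d/n}\qquad\text{and}\qquad\|B-O\|\le C\sqrt{d/n}.
\]
\end{lemma}

We condition on the first batch from here on. Let $\cV_m$ be the space of homogeneous polynomials of degree $m$ in $z\in\RR^d$, with the inner product that makes the monomials $z^\gamma/\sqrt{\gamma!}$ orthonormal. It is a copy of the space of symmetric tensors of order $m$. The derivative $\partial_u$ in direction $u$ maps $\cV_m$ to $\cV_{m-1}$, and its adjoint $\partial_u^*$ is multiplication by $\ip uz$. On $\cV_m$, for any orthonormal basis $(e_a)$,
\begin{equation}\label{eq:ccr}
\partial_u\partial_u^*=\partial_u^*\partial_u+\|u\|^2I,\qquad
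\sum_a\partial_{e_a}^*\partial_{e_a}=mI,\qquad
\sum_a\partial_{e_a}\partial_{e_a}^*=(m+d)I .
\end{equation}
We aim to estimate the operator
\[
H=\frac1{q(q-1)}\sum_{j=1}^d\kappa_j\,(\partial_{o_j}^*)^2\partial_{o_j}^2\qquad\text{on }\cV_q .
\]
The unit vector $\psi_j=\ip{o_j}z^q/\sqrt{q!}$ is an eigenvector of $H$ with eigenvalue $\kappa_j$.

Substituting sample moments in $H$ does not work, because each observation then contributes a term of norm about $d^2/n$. Instead, we group the second batch into pairs $\tilde X_i,\tilde X_i'$, $i\le N$, and set
\[
x_i=\frac{\tilde X_i+\tilde X_i'}{\sqrt2},\qquad y_i=\frac{\tilde X_i-\tilde X_i'}{\sqrt2},\qquad
K_i=\partial_{y_i}^*\partial_{y_i},\qquad W_i=K_i(I+K_i/\tau)^{-1}.
\]
Here $K_i$ and $W_i$ act on $\cV_{q-1}$, and $W_i$ is a version of $K_i$ capped at $\tau$. Our estimate of $H$ is
\begin{equation}\label{eq:Hhat}
\hat H=\frac2{q(q-1)N}\sum_{i=1}^N\one\{\|x_i\|^2\le4d\}\,\partial_{x_i}^*W_i\,\partial_{x_i}-2I .
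\end{equation}
With $\tau\asymp d$, each summand now contributes only $O(d^2/(qN))$. The next lemma shows that the whole error is small as soon as this quantity is.

\begin{lemma}\label{lem:lift}
For every $\delta\in(0,1)$ there are $c,C_1,C_2,C_3>0$, depending on $\delta,\epsilon,M$, with the following property. If $2\le q\le cd$, $\|B-O\|\le c$, $\tau=C_1d$ and $N=\lceil C_2d^2/q\rceil$, then
\[
\PP\big(\|\hat H-H\|>\delta\big)\le C_3/d .
\]
\end{lemma}

\subsection{Initialization}

To turn $\hat H$ into columns, we also need information about single directions, which comes from the third batch. For a constant $R_g$, let $g$ be the bounded odd function with $g'(t)=3\min\{t^2,R_g(2R_g-|t|)_+\}$. It equals $t^3$ on $[-R_g,R_g]$. Define
\[
\Phi(v)=\frac1{n_0}\sum_{i\le n_0}\tilde X_i\,g(\ip v{\tilde X_i})-3\|v\|^2v,\qquad \hat T(v)=\tfrac13\nabla\Phi(v).
\]
The symmetric matrix $\hat T(v)$ estimates $T(v)=\sum_j\kappa_j\ip v{o_j}^2o_jo_j^\top$. Let $w_j$ be the unit vector in the direction of $B^{-\top}e_j$.

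\begin{lemma}\label{lem:local}
For every $\delta\in(0,1)$ there are $R_g,c,C>0$, depending on $\delta,\epsilon,M$, with the following property. If $n\ge Cd$ and $\|B-O\|\le c$, then with probability at least $1-C/d-Cn^{-\epsilon/4}$,
\[
\sup_{\|v\|\le1}\|\hat T(v)-T(v)\|\le\delta,\qquad
\max_j\|P_{w_j}^\perp\Phi(w_j)\|\le C\big(\sqrt{d/n}+\|B-O\|\big).
\]
\end{lemma}

Let $\varrho$ be a density matrix on $\cV_q$, that is, a positive semidefinite matrix of trace one. We associate with it the $d^2\times d^2$ density matrix $\rho$ with entries
\[
\rho_{(a,b),(a',b')}=\frac{\tr(\partial_{e_a}\partial_{e_b}\,\varrho\,\partial_{e_{a'}}^*\partial_{e_{b'}}^*)}{q(q-1)} .
\]
For $u,v\in\RR^d$, put $\rho[u,v]=(I\otimes u)^\top\rho\,(I\otimes v)$, $\rho[v]=\rho[v,v]$ and $\rho_1=\sum_b\rho[e_b]$. These are $d\times d$ matrices that depend linearly on $\varrho$. Because derivatives commute,
\begin{equation}\label{eq:swap}
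u^\top\rho[v]u=v^\top\rho[u]v,\qquad \tr\rho[v]=v^\top\rho_1v .
\end{equation}
If $\varrho=\psi_j\psi_j^*$, then $\rho$ is the projection onto $o_j\otimes o_j$.

The procedure below has small constants $\eta$ and $\delta$ as parameters, and uses $\theta=1/(384M^5)$.

\medskip
\noindent\textbf{Algorithm 1 (Initialization).} Start with an empty list $\cL$. Perform at most $d$ rounds, stopping when $|\cL|=d$. In each round, set $r=d-|\cL|$ and do the following for $s=1$ and for $s=-1$.
\begin{enumerate}
\item Maximize $s\tr(\hat H\varrho)$ over density matrices subject to
\[
\rho\preceq\frac2rI,\qquad\rho_1\preceq\frac2rI,\qquad\rho[\hat u]\preceq\eta^2\rho_1\quad\text{for all }\hat u\in\cL .
\]
Skip this sign if the program is infeasible.
\item Draw $d^{C}$ independent $d\times d$ standard Gaussian matrices $G$. For each one, compute the $16M^2$ top eigenvectors of the symmetric part of $\sum_{b,c}G_{bc}\,\rho[e_b,e_c]$.
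\item For each such eigenvector $v$, take the span of the eigenvectors of $\hat T(v)$ whose eigenvalues are at least $\theta/2$ in absolute value. If its dimension is at most $4M/\theta$, form a $\delta$-net of its unit sphere.
\item For each net point $u$, put $\lambda=u^\top\hat T(u)u$. Add $u$ to $\cL$ if $|\lambda|\ge1/(2M)$, $\|\hat T(u)-\lambda uu^\top\|\le\sqrt\delta$, and $|\ip u{\hat u}|\le1/2$ for all $\hat u\in\cL$.
\end{enumerate}

The last constraint in Step~1 takes the place of deflation. It keeps the program away from the columns already found, and their errors do not accumulate.

\begin{theorem}\label{th:init}
Let $0<\eta\le1/(4M)$. There is $\delta_0=\delta_0(\eta,M)>0$ with the following property. Suppose that $\delta\le\delta_0$, $\|\hat H-H\|\le\delta$ and $\sup_{\|v\|\le1}\|\hat T(v)-T(v)\|\le\delta$. Then, with probability at least $1-1/d$ over the Gaussian draws, Algorithm~1 returns $d$ unit vectors that lie, up to order and signs, within distance $\eta$ of $o_1,\dots,o_d$.
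\end{theorem}

\subsection{Fixed-Point Iteration and Convergence Rate}

It remains to refine the list, which we do with a bounded form of the FastICA update.

\medskip
\noindent\textbf{Algorithm 2 (ICA at level $q$).} Symmetrize, split and whiten the data. Compute $\hat H$ at level $\min\{q,\lfloor cd\rfloor\}$, with $c$ from Lemma~\ref{lem:lift}, and run Algorithm~1. Apply the update $v\leftarrow\Phi(v)/\|\Phi(v)\|$ to each vector in the list $\lceil\log_2n\rceil$ times. Return the vectors $\hat\Sigma^{1/2}v$ as the columns $\hat a_1,\dots,\hat a_d$ of $\hat A$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:class}. There are a choice of the tuning constants and a constant $C=C(\epsilon,M)$ with the following property. Let $2\le q\le d$ and
\[
n\ge C\,d^2/q .
\]
Then, with probability at least $1-C/d-Cn^{-\epsilon/4}$, there are a permutation $\pi$ and signs $s_j$ such that
\[
\max_j\|A^{-1}\hat a_{\pi(j)}-s_je_j\|\le C\sqrt{d/n}.
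\]
On this event,
\[
\ell_A(\hat A,A)\le\ell_M(\hat A,A)\le C\,\|A\|\,\|A^{-1}\|\sqrt{d/n}.
\]
Algorithm~2 uses at most $\binom{d+q}{q}^{C}n\log n$ arithmetic operations.
\end{theorem}

We treat the eigenvalue problems and semidefinite programs as solved exactly. The inequalities that we draw from them have slack, so accuracy $d^{-C}$, which is available in polynomial time, is enough.

For matrices of bounded condition number, the theorem gives the minimax rate in each of the following regimes.
\begin{center}
\begin{tabular}{lll}
\hline
Sample size & Level $q$ & Running time\\
\hline
$\gamma d^2$, any fixed $\gamma>0$ & $O(1/\gamma)$ & $d^{O(1/\gamma)}$\\
$d^2/\log^ad$, $a>0$ & $O(\log^ad)$ & $\exp\{O(\log^{a+1}d)\}$\\
$d^{2-\beta}$, $0<\beta<1$ & $O(d^\beta)$ & $\exp\{O(d^\beta\log d)\}$\\
$Cd$ & $d$ & $\exp\{O(d)\}$\\
\hline
\end{tabular}
\end{center}
Theorems~3.3 and~3.4 of \citet{ay} cover the first row for large $\gamma$ only, and they require $8+\epsilon$ moments. Our failure probability can be raised to any fixed power by running the algorithm on a few disjoint subsamples and keeping an estimate that is $\ell_M$-close to the majority. This changes only the constants.

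\section{Concluding Remarks}\label{sec:concl}

We have shown that $d^2/q$ observations suffice for rate-optimal ICA in time $d^{O(q)}$, and that polynomials of degree $D$ need order $d^2/D$ observations in the range \eqref{eq:hard}. The two bounds agree under the customary identification of degree $D$ with time $d^{O(D)}$. That identification is a heuristic. It disregards logarithmic factors in the exponent, and low-degree predictions are known to fail for some problems \citep{jv}. Our estimate is not itself a polynomial of degree $q$, and Theorem~\ref{th:lower} is a statement about polynomials only.

Several questions remain. We do not know whether the restriction on $D_0$ can be removed when $D\gg d^{1/3}$, or whether the lower bound holds for the angle loss of unnormalized polynomials. We have not studied limiting distributions when $n\ll d^2$. Finally, the constants in Algorithm~1 are large, and a practical version would need a cheaper rounding step.

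\appendix
\section{Proofs}

We prove the theorems first and the lemmas afterwards. Besides textbook inequalities, we use four published bounds.
\begin{itemize}
\item[(B1)] \citep{tik} Let $Y_1,\dots,Y_N$ be independent copies of a centered isotropic vector in $\RR^d$, with $N\ge2d$. Suppose that $\EE|\ip uY|^p\le L$ for all unit $u$, where $p>4$. With probability at least $1-1/d$,
\[
\Big\|\frac1N\sum_iY_iY_i^\top-I\Big\|\le C(p,L)\Big(\frac1N\max_i\|Y_i\|^2+\sqrt{d/N}\Big).
\]
\item[(B2)] \citep[Corollary 3.12, applied to the symmetric dilation]{bvh} Let an $N\times d$ matrix have independent symmetric entries with variance at most $v$ and modulus at most $b$. Its norm exceeds $C\sqrt{(N+d)v}+t$ with probability at most $(N+d)e^{-t^2/(Cb^2)}$.
\item[(B3)] \citep{tropp} Consider $N$ i.i.d.\ positive semidefinite $m\times m$ matrices with norm at most $b$ and with mean of norm at most $\mu$. Their average is within $C(\sqrt{b\mu t/N}+bt/N)$ of the mean with probability at least $1-2me^{-t}$. Also, a Gaussian series $\sum_ig_iA_i$ of $d\times d$ matrices with $\|\sum A_iA_i^\top\|,\|\sum A_i^\top A_i\|\le v$ has norm above $t$ with probability at most $2de^{-t^2/(2v)}$.
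\item[(B4)] \citep[Theorem 4.6.1]{ver} An $N\times d$ Rademacher matrix $G$ satisfies $\|G^\top G-NI\|\le C(\sqrt{N(d+t)}+d+t)$ with probability at least $1-2e^{-t}$.
\end{itemize}

\subsection{Proofs of Results in Section~\ref{sec:lower}}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Constants in this proof depend on $\sigma$ and $L$. By rotation invariance we may write $X_i=A\xi_i+\sigma Z_i$, with standard Gaussian $Z_i$ independent of everything else. Near $s=0$,
\[
\log\EE e^{s\xi}=\tfrac12s^2\EE\xi^2+\sum_{r\ge4}c_rs^r,
\]
where only even $r$ occur and $|c_r|\le L_1^r$ by Cauchy's estimate, with $L_1=L_1(L)$. For $t=(t_1,\dots,t_n)\in\RR^{nd}$, put $\Psi=\sum_i\sum_{r\ge4}c_r\ip{\sT_r}{t_i^{\circ r}}$, and let $\underline X$ be the whole sample. The quadratic term does not depend on $A$, because $A$ is orthogonal. Hence, for $\beta\in[d]^p$,
\[
g_\beta(t):=\frac{\EE[\sT_p(\beta)e^{\ip t{\underline X}}]}{\EE e^{\ip t{\underline X}}}
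=\frac{\EE[\sT_p(\beta)e^{\Psi}]}{\EE e^\Psi}
=\sum_{m\ge0}\frac1{m!}\cum\big(\sT_p(\beta),\underbrace{\Psi,\dots,\Psi}_m\big).
\]
Write $g_\beta(t)=\sum_\gamma g_{\beta,\gamma}t^\gamma$.

We first recall the argument of \citet{sw}. Comparing Taylor coefficients in the definition of $g_\beta$ shows that every polynomial $f$ satisfies
\[
\EE[\sT_p(\beta)f(\underline X)]=\sum_\gamma g_{\beta,\gamma}\,\EE\,\partial^\gamma f(\underline X).
\]
Expanding $f$ in Hermite polynomials of the $Z_i$ and applying Jensen's inequality gives $\EE f^2\ge\sum_\gamma\sigma^{2|\gamma|}(\EE\partial^\gamma f)^2/\gamma!$. By the Cauchy--Schwarz inequality,
\[
(\EE\ip F{\sT_p})^2\le Q\,\EE\|F\|_F^2,\qquad Q=\sum_\beta\sum_\gamma\gamma!\,\sigma^{-2|\gamma|}g_{\beta,\gamma}^2,
\]
where $\gamma$ ranges over the exponents of the monomials in $\RR_{D,D_0}$.

For small $c$ we have $p+D\le d/500$, so Lemma~\ref{lem:haar} applies. It shows that $|g_{\beta,\gamma}|$ is at most the coefficient of $t^\gamma$ in the formal series
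\[
d\;\EE\Big[b_{\beta_1}\cdots b_{\beta_p}\prod_{i=1}^nh(\ip b{t_i})\Big],\qquad
h(s)=\exp\Big(\sum_{r\ge4}|c_r|s^r\Big)=1+\sum_{r\ge4}h_rs^r .
\]
Evaluating $h$ at $1/(2L_1)$ gives $0\le h_r\le(3L_1)^r$, and $h_r=0$ for odd $r$. Put $h_0=1$, and let $b'$ be an independent copy of $b$. By the multinomial theorem,
\[
Q\le d^2\sum_{r}\Big(\prod_{i=1}^nh_{r_i}^2\,r_i!\,\sigma^{-2r_i}\Big)\EE\ip b{b'}^{p+|r|},
\]
where each $r_i\in\{0,4,6,\dots\}$ is at most $D_0$ and $|r|=\sum_ir_i\le D$.

For even $K\le d$ we have $\EE\ip b{b'}^K\le(CK/d)^{K/2}$. Since $(p+|r|)^{p+|r|}\le2^{p+|r|}p^p|r|^{|r|}$, the last expectation is at most $(Cp/d)^{p/2}(C|r|/d)^{|r|/2}$. If exactly $m$ of the $r_i$ are nonzero, the inequality $|r|^m\le m!\,e^{|r|}$ gives
\[
(|r|/d)^{|r|/2}\le m!\,e^{|r|}\prod_{i:r_i>0}\frac D{d^2}\Big(\frac Dd\Big)^{(r_i-4)/2}.
\]
There are at most $n^m/m!$ choices for the nonzero positions. Therefore
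\[
Q\le d^2(Cp/d)^{p/2}\sum_{m\ge0}\bigg[\frac{nD}{d^2}\sum_{r=4}^{D_0}C^rr!\Big(\frac Dd\Big)^{(r-4)/2}\bigg]^m .
\]
Because $r!\le24D_0^{r-4}$, condition \eqref{eq:hard} with small $c$ makes the bracket at most $1/2$. Thus $Q\le2d^2(Cp/d)^{p/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $x^2=\EE\|F\|_F^2$. The case $p=4$ gives $\EE\|F-\sT_4\|_F^2\ge x^2-2Cx+d\ge d-C^2$. For the second claim, take $p=6$ and $F=\hat u^{\circ6}$.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{th:init}]
We show that Step~4 accepts only accurate vectors, and that each round adds a vector with probability at least $1-d^{-2}$. Constants here depend only on $M$.

\emph{Accepted vectors are accurate.} If $u$ is accepted, then $\|T(u)-\lambda uu^\top\|\le2\sqrt\delta$. So some eigenvector $o_k$ of $T(u)$ has an eigenvalue $\mu$ with $|\mu|\ge1/(4M)$. Then
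\[
|\mu|\,\|P_u^\perp o_k\|=\|P_u^\perp(T(u)-\lambda uu^\top)o_k\|\le2\sqrt\delta .
\]
Hence $u$ is within $16M\sqrt\delta\le\eta$ of $\pm o_k$. Since $\eta\le1/8$, the inner product test in Step~4 is passed exactly when $k$ is not yet represented in $\cL$.

\emph{The program puts weight on a new column.} Let $J$ be the set of represented indices at the start of a round, with $r=d-|J|\ge1$. We may assume that $\cL$ stays unchanged until we exhibit a vector that is added. At least $r/2$ of the indices $j\notin J$ share a sign $s$ of $\kappa_j$. The average of $\psi_j\psi_j^*$ over these indices is feasible, because $|\ip{o_j}{\hat u}|\le\eta$ for $\hat u\in\cL$. Its objective value is at least $1/M-\delta$.

For the maximizer, put $p_j=o_j^\top\rho[o_j]o_j$ and $m_j=o_j^\top\rho_1o_j=\tr\rho[o_j]$. Since $\tr(H\varrho)=\sum_j\kappa_jp_j$, we get $M\sum_jp_j\ge1/M-2\delta$. If $k\in J$ is represented by $\hat u$, then \eqref{eq:swap} and the last constraint give
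\[
\sqrt{p_k}\le(\hat u^\top\rho[o_k]\hat u)^{1/2}+\eta\|\rho[o_k]\|^{1/2}\le2\eta\sqrt{m_k}.
\]
As $\sum_km_k=1$, it follows that $\sum_{k\in J}p_k\le4\eta^2\le1/(4M^2)$. For $\delta\le1/(8M)$, some $j\notin J$ therefore has $p_j\ge c_0/r$, where $c_0=1/(2M^2)$.

\emph{Some slice correlates with that column.} Expanding $G$ in the basis $o_bo_c^\top$, we can write the matrix of Step~2 as $G'\rho[o_j]+E$. Here $G'$ is standard normal and $E$ is an independent Gaussian series. Both variance parameters of $E$ are at most
\[
\Big\|\sum_{b,c}\rho[o_b,o_c]\rho[o_c,o_b]\Big\|=\Big\|\sum_b(I\otimes o_b)^\top\rho^2(I\otimes o_b)\Big\|\le\|\rho\|\,\|\rho_1\|\le4/r^2 .
\]
By (B3), $\|E\|\le(2/r)\sqrt{2\log4d}$ with probability at least $1/2$. Independently, $G'\ge16M^2\sqrt{2\log4d}$ with probability at least $d^{-C}$. With a large enough power of $d$ draws, both events occur for some draw, except with probability $d^{-2}$.

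For that draw, let $\Gamma$ be the symmetric part of the slice divided by $G'$. Then $\|\Gamma-\rho[o_j]\|\le c_0/(4r)$. Since $\rho[o_j]\succeq0$ has trace at most $2/r$, at most $8/c_0=16M^2$ eigenvalues of $\Gamma$ exceed $c_0/(2r)$. Let $\Pi$ be the projection onto their eigenvectors. Then
\[
\frac{3c_0}{4r}\le o_j^\top\Gamma o_j\le\frac3r\|\Pi o_j\|^2+\frac{c_0}{2r},
\]
so $\|\Pi o_j\|^2\ge c_0/12$. One of the vectors $v$ computed in Step~2 thus has $\ip v{o_j}^2\ge c_0^2/96=M\theta$.

\emph{The column is added.} For this $v$, the eigenvalue of $T(v)$ at $o_j$ is at least $\theta$ in modulus, and $T(v)$ has nuclear norm at most $M$. If $\delta\le\theta/4$, the span in Step~3 has dimension at most $4M/\theta$, and its distance from $o_j$ is at most $2\delta/\theta$. The net therefore contains a point $u$ with $\|u-o_j\|\le C\delta$. For this point, $\|\hat T(u)-\kappa_juu^\top\|\le C\delta$. When $\delta$ is small, $u$ passes all the tests in Step~4.

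A union bound over the rounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $d$ is large, since otherwise the probability bound is vacuous. We choose $\eta$ small in terms of $M$, then $\delta$ small in terms of $\eta$ and $M$, and then the constants in Lemmas~\ref{lem:lift} and~\ref{lem:local}. For large $C$, the condition $n\ge Cd^2/q\ge Cd$ provides enough pairs for $\hat H$ and makes $\sqrt{d/n}$ as small as we need.

With the stated probability, the conclusions of Lemmas~\ref{lem:white}--\ref{lem:local} and Theorem~\ref{th:init} all hold. In particular, $w_j$ and $b_j$ are within $C\sqrt{d/n}\le\eta$ of $o_j$. Since $\Phi$ is odd, we may ignore signs. Each listed vector then starts within $2\eta$ of its own $w=w_j$.

Let $v$ be any unit vector with $\|v-w\|\le2\eta$. On the segment from $w$ to $v$, the matrix $T(\cdot)$ is within $C_M\eta$ of $\kappa_jww^\top$, where $C_M$ depends only on $M$. Integrating $\nabla\Phi=3\hat T$ along the segment gives
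\[
\|P_w^\perp\Phi(v)\|\le\|P_w^\perp\Phi(w)\|+3(C_M\eta+\delta)\|v-w\|.
\]
Integrating from $\Phi(0)=0$ instead gives $\|\Phi(v)-T(v)v\|\le3\delta$, so that $|\ip w{\Phi(v)}|\ge1/(2M)$. The next iterate $v^+$ therefore satisfies
\[
\min_\pm\|v^+\mp w\|\le\tan\angle(v^+,w)\le\tfrac12\|v-w\|+C\sqrt{d/n}.
\]
The iterates stay within $2\eta$ of $\pm w$. After $\lceil\log_2n\rceil$ steps they are within $C\sqrt{d/n}$ of $\pm w$, and hence of $\pm b_j$. The first claim follows because $A^{-1}\hat\Sigma^{1/2}=B^{-1}$ and $\|B^{-1}\|\le2$. The bound on $\ell_M$ follows on multiplying by $A$.

As for the cost, forming $\hat H$ takes $n$ times a polynomial in $\dim\cV_q\le\binom{d+q}q$. There are at most $2d$ semidefinite programs, each of size polynomial in $\dim\cV_q$. The nets have bounded size. So $\hat T$ and $\Phi$ are evaluated at most $d^C\log n$ times, each time at cost $O(nd^2)$.
\end{proof}

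\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:haar}]
We derive a recursion for a larger family of cumulants and bound its solution by a maximum principle.

\emph{Configurations.} A configuration is a set of $2m$ slots, partitioned into nonempty blocks of even size, with each block marked active or passive. Given an index $\alpha_h\in[d]$ for each slot $h$, let $T_P=\sum_j\prod_{h\in P}A_{\alpha_hj}$ for a block $P$. Define
\[
\Xi(\alpha)=\cum\Big(\prod_{P\text{ active}}T_P,\ (T_P)_{P\text{ passive}}\Big).
\]
The product is one argument of the cumulant, and each passive block is a separate argument. The lemma concerns configurations with exactly one active block and $2m=K$.

The tensor $\Xi$ is orthogonally invariant. By the first fundamental theorem of invariant theory,
\[
\Xi(\alpha)=\sum_\pi w(\pi)\prod_{\{h,h'\}\in\pi}\one\{\alpha_h=\alpha_{h'}\},
\]
where $\pi$ ranges over the pairings of the slots. As $m\le d$, we have $w(\pi)=\Xi(\alpha^\pi)$, where $\alpha^\pi$ is constant on each pair and takes different values on different pairs. By Wick's formula, it suffices to prove that $|w(\pi)|\le d(400/d)^m$ when there is one active block and $m\le d/1000$.

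Regard the blocks as vertices and the pairs as edges. This gives a multigraph $G$ with $m$ edges and even degrees, and we write $w(G)$ for $w(\pi)$. The empty graph has $w=1$. A nonempty graph with no active vertex has $w=0$.

\emph{The recursion.} Let $\mathcal D_{aj}$ be the derivation with $\mathcal D_{aj}A_{bk}=\delta_{ab}\delta_{jk}-A_{ak}A_{bj}$. The vector field $\sum_k(A_{bk}\partial_{ak}-A_{ak}\partial_{bk})$ generates left rotations, so it has Haar mean zero on any smooth function. Applying it to $A_{bj}f$ and summing over $b$ gives
\[
(d-1)\EE[A_{aj}f]=\EE[\mathcal D_{aj}f].
\]
Replace $f$ by $f\exp(\sum_iz_iT_i)$, divide by $\EE\exp(\sum_iz_iT_i)$, and differentiate once in each $z_i$ at zero. This yields
\[
(d-1)\cum\big(A_{aj}f,(T_i)_i\big)=\cum\big(\mathcal D_{aj}f,(T_i)_i\big)+\sum_l\cum\big(f\,\mathcal D_{aj}T_l,(T_i)_{i\ne l}\big).
\]
Fix a slot $h$ of an active vertex, and let $e$ be its edge. Apply the identity at $\alpha=\alpha^\pi$ to the factor of $A$ in slot $h$, and sum over the column indices. We obtain
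\begin{equation}\label{eq:loop}
(d-1)w(G)=d^{\one\{e\text{ is an isolated loop}\}}\,w(G/e)-\sum_{h'\ne h}w(G^{hh'}).
\end{equation}
In $G/e$, the edge $e$ is removed and its endpoints are merged into one active vertex, which is deleted if it has no slots left. In $G^{hh'}$, the slots $h$ and $h'$ exchange vertices, and both of these vertices are then active.

\emph{The bound.} Call a connected component active if it contains an active vertex. Set
\[
a(s)=\frac{1+d/s^2}{100},\qquad\Lambda(G)=\Big(\frac{400}d\Big)^m\prod_{\text{active components}}a(\text{number of edges}).
\]
We prove $|w|\le\Lambda$ by induction on $m\le d/1000$. With one active vertex, this gives the required estimate.

Let $\omega$ be the largest value of $|w|/\Lambda$ over the finitely many marked graphs with $m$ edges. Take such a graph $G$ with an active vertex, and suppose that the component of $e$ has $s$ edges. We bound the terms of \eqref{eq:loop} relative to $\Lambda(G)$.

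By induction, the first term is at most $\frac d{400}\frac{a(s-1)}{a(s)}\le\frac d{100}$ if $s\ge2$. If $s=1$, it is at most $\frac{d^2}{400\,a(1)}\le\frac d4$.

For the sum, note that a graph with even degrees has no bridges. Suppose first that $h'$ lies in another component, with $s'$ edges. The exchange merges the two components. The ratio $\Lambda(G^{hh'})/\Lambda(G)$ is then $a(s+s')/a(s)\le1$ or $a(s+s')/(a(s)a(s'))\le100$, according as that component was passive or active. If $h'$ lies in the component of $e$ and the exchange leaves it connected, the ratio is $1$. These two cases contribute at most $200m\le d/5$ to the sum of the ratios.

In the remaining case the exchange disconnects the component. This requires the edge of $h'$ to be a bridge of $G-e$ that separates the two ends of $e$, with $h'$ on the side away from the vertex of $h$. The component then splits into two active components. The bridges in question are linearly ordered between the ends of $e$, and the number $t$ of edges in the new component containing $e$ is strictly monotone in this order. So each $t\in\{1,\dots,s-1\}$ arises from at most one $h'$. Since $a(s-t)\le4a(s)$ for $t\le s/2$, these terms contribute at most
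\[
\sum_{t=1}^{s-1}\frac{a(t)a(s-t)}{a(s)}\le8\sum_{t\le s/2}a(t)\le\frac{8(s/2+2d)}{100}\le\frac d5 .
\]
Altogether, $(d-1)\omega\le d/4+2d\omega/5$. As $d\ge1000$, this forces $\omega\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:white}]
Let $p=4+\epsilon$. Rosenthal's inequality gives $\EE|\ip uS|^p\le C$ for unit $u$, and $\EE|\|S\|^2-d|^{p/2}\le Cd^{p/4}$. Hence $\max_i\|S_i\|^2\le d+\sqrt{n_0d}$, except with probability $Cn^{-\epsilon/4}$. The first claim now follows from (B1). The second follows because $B^\top B=(n_0^{-1}\sum_iS_iS_i^\top)^{-1}$ and $B=O(B^\top B)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
In this proof $C$ depends only on $\epsilon$ and $M$, while the constants in $O(\cdot)$ may also depend on $\delta$. We take $c$ so small that $\|B\|^2,\|B^{-1}\|^2\le2$. We may assume that $d$ is large, by increasing $C_3$.

\emph{Step 0: reduction.} Write $x_i=BU_i$ and $y_i=BV_i$, where $U=(S+S')/\sqrt2$ and $V=(S-S')/\sqrt2$. The pairs $(U_a,V_a)$, $a\le d$, are independent. Since the sources are symmetric, the law of each pair is invariant under a sign change of either entry. Thus, given all the moduli, the signs of all the $U_{ia}$ and $V_{ia}$ are independent and uniform. Moreover,
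\[
\EE|U_a|^{4+\epsilon}=\EE|V_a|^{4+\epsilon}\le C,\qquad\EE U_a^2V_b^2=1+\tfrac12\kappa_a\one\{a=b\}.
\]
Put $D_a=\partial_{b_a}$. By \eqref{eq:ccr}, $\sum_aD_a^*D_a\preceq2qI$ and $\sum_aD_aD_a^*\preceq4dI$ in degrees up to $q$. For any weight $w\ge0$ that depends only on the moduli, averaging over the signs of $V$ gives
\begin{equation}\label{eq:weight}
\EE[wK]=\sum_b\EE[wV_b^2]\,D_b^*D_b\preceq2q\max_b\EE[wV_b^2]\,I .
\end{equation}

For a unit $\psi\in\cV_q$, let $\phi=(D_a\psi)_{a\le d}\in\RR^d\otimes\cV_{q-1}$, so that $\|\phi\|^2\le2q$. Then
\[
\ip\psi{\hat H\psi}=\frac{2\ip\phi{Z\phi}}{q(q-1)}-2,\qquad Z=\frac1N\sum_i\chi_i\,U_iU_i^\top\otimes W_i,
\]
where $\chi_i=\one\{\|BU_i\|^2\le4d\}$. Let $Z_0$ be block diagonal with blocks $\EE[U_a^2K]$. By \eqref{eq:weight}, $\|Z_0\|\le Cq$ and
\[
\ip\phi{Z_0\phi}=\sum_{a,b}\|D_aD_b\psi\|^2+\frac12\sum_a\kappa_a\|D_a^2\psi\|^2 .
\]
If $B=O$, this equals $q(q-1)(1+\ip\psi{H\psi}/2)$. In general, the array $(D_aD_b\psi)_{a,b}$ is $B^\top\otimes B^\top$ applied to $(\partial_{e_a}\partial_{e_b}\psi)_{a,b}$, whose squared norm is $q(q-1)$. Hence
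\[
\|\hat H-H\|\le8\|Z-Z_0\|/q+C\|B-O\|,
\]
and it is enough to make $\|Z-Z_0\|/q$ small.

The summands of $Z$ are positive semidefinite, and $\one\{\|U_i\|^2\le2d\}\le\chi_i\le\one\{\|U_i\|^2\le8d\}$. It therefore suffices to prove the bound with $\chi_i$ replaced by each of these two indicators. From now on $\chi_i$ is one of them, so it depends only on the moduli.

Set
\[
k=\lceil q\log(2ed/q)\rceil,\qquad R^2=d/k .
\]
Then $\dim\cV_{q-1}\le e^k$ and $d^2\le e^k$, and $R$ is as large as we wish when $c$ is small. Split $U=U'+U''$, where $U_a'=U_a\one\{|U_a|\le R\}$. Define $Z'$ and $Z''$ like $Z$, with $U'$ and $U''$ in place of $U$ and with the same $\chi_i$.

\emph{Step 1: the off-diagonal blocks of $Z'$.} Let $Y$ be $NZ'$ with its diagonal blocks set to zero. Then
\[
\tr Y^{2k}=\sum\Big(\prod_{l=1}^{2k}\chi_{i_l}U'_{i_la_l}U'_{i_la_{l+1}}\Big)\tr(W_{i_1}\cdots W_{i_{2k}}).
\]
The sum is over closed walks $a_1,i_1,a_2,i_2,\dots,a_{2k+1}=a_1$ in the complete bipartite graph on $[d]$ and $[N]$, with $a_l\ne a_{l+1}$. Averaging over the signs of $U$ leaves only the walks that use each edge an even number of times. Call these walks admissible.

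Fix an admissible walk. Suppose that it visits observation $i$ exactly $m_i\ge1$ times, through $f_i$ distinct edges. Then $m_i\ge2$, because $a_l\ne a_{l+1}$. The scalar factors belonging to $i$ form a weight $w_i\ge0$ that depends only on the moduli. It satisfies $w_i\le R^{2m_i-2f_i}\prod_aU_{ia}^2$, where the product is over the $f_i$ neighbors of $i$. We claim that
\begin{equation}\label{eq:buch}
\Big\|\EE\Big[\Big(\prod_iw_i\Big)W_{i_1}\cdots W_{i_{2k}}\Big]\Big\|\le\prod_i\tau^{m_i-2}\,\|\EE w_iW_i^2\| .
\end{equation}
To see this, read the product from right to left as a composition of maps between $L^2$ spaces of $\cV_{q-1}$-valued random variables. At the first occurrence of $i$, introduce the $i$th independent variable and multiply by $\sqrt{w_i}\,W_i$. This map has norm $\|\EE w_iW_i^2\|^{1/2}$. At the last occurrence, apply the adjoint of such a map, which integrates the variable out. Each of the other occurrences is a multiplication of norm at most $\tau$. This proves \eqref{eq:buch}.

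Since $W_i^2\preceq\tau K_i$, \eqref{eq:weight} gives $\|\EE w_iW_i^2\|\le C\tau qR^{2m_i-2f_i}$. Let the walk visit $u$ observations and $v$ coordinates. By connectedness, $\sum_if_i\ge u+v-1$, and $\sum_im_i=2k$. As $R\ge1$, the contribution of the walk to $\EE\tr Y^{2k}$ is at most
\[
e^kR^2(\tau R^2)^{2k}\Big(\frac{Cq}{\tau R^2}\Big)^uR^{-2v}.
\]
Group the walks by shape, that is, up to relabeling of coordinates and observations. Each shape comprises at most $N^ud^v$ walks, and $d/R^2=k$. Hence
\[
\EE\tr Y^{2k}\le e^kR^2(\tau R^2)^{2k}\sum_{\text{shapes}}\Big(\frac{CNq}{\tau R^2}\Big)^uk^v .
\]
Put $N_0=\lceil CNq/(\tau R^2)\rceil+2k$. Since $u,v\le2k$, each term of the last sum is at most the number of walks of that shape on $[3k]$ and $[N_0]$. The total number of admissible walks there equals $\EE\tr(G^\top G-N_0I)^{2k}$, where $G$ is an $N_0\times3k$ Rademacher matrix. By (B4), this is at most $3k(C\sqrt{N_0k})^{2k}$. Markov's inequality now shows that, with probability at least $1-e^{-2k}$,
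\begin{equation}\label{eq:fluct}
\frac{\|Y\|}N\le\frac{C\tau R^2\sqrt{N_0k}}N\le C\Big(\sqrt{\frac{\tau dq}N}+\frac{\tau d}N\Big)\le Cq\Big(\sqrt{\frac{C_1}{C_2}}+\frac{C_1}{C_2}\Big).
\end{equation}

\emph{Step 2: the diagonal blocks of $Z'$.} The $a$th block is an average of the positive semidefinite matrices $\chi_iU_{ia}'^2W_i$. They have norm at most $R^2\tau$, and their mean has norm at most $Cq$. Apply (B3) with $t=3k$, and recall that $R^2k=d$. With probability $1-O(1/d)$, all $d$ blocks are then within the right-hand side of \eqref{eq:fluct} of their means.

\emph{Step 3: the bias of these means.} Let $1\le R_0\le R$ and $R_1\ge1$ be constants, and let $\mathcal E=\{\chi=1,\ |U_a|\le R_0\}$. Then
\[
0\preceq\EE[U_a^2K]-\EE[\chi U_a'^2W]\preceq\EE[U_a^2\one_{\mathcal E^c}K]+R_0^2\,\EE[K-W].
\]
By Chebyshev's inequality, $\PP(\mathcal E^c)\le R_0^{-2}+C/d$. By \eqref{eq:weight} and H\"older's inequality, the first term on the right has norm at most $Cq(R_0^{-2}+1/d)^{\epsilon/5}$.

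For the second term, let $\bar V_b=V_b\one\{|V_b|\le R_1\}$ and $\bar y=B\bar V$. Since $W=\partial_y^*(I+\partial_y\partial_y^*/\tau)^{-1}\partial_y$, all $\varphi\in\cV_{q-1}$ and $\zeta\in\cV_{q-2}$ satisfy
\[
\ip\varphi{W\varphi}\ge2\ip\zeta{\partial_y\varphi}-\|\zeta\|^2-\|\partial_y^*\zeta\|^2/\tau .
\]
Take $\|\varphi\|=1$ and $\zeta=\partial_{\bar y}\varphi$. By \eqref{eq:ccr},
\[
\ip\varphi{(K-W)\varphi}\le\|\partial_{y-\bar y}\varphi\|^2+\frac{\|y\|^2\|\partial_{\bar y}\varphi\|^2+\|\partial_y\partial_{\bar y}\varphi\|^2}\tau .
\]
Averaging first over the signs, and using $\|y\|^2\le2\|V\|^2$, we get
\[
\EE\|\partial_{y-\bar y}\varphi\|^2\le CqR_1^{-2},\qquad\EE\|y\|^2\|\partial_{\bar y}\varphi\|^2\le CR_1^2dq,
\]
and
\[
\EE\|\partial_y\partial_{\bar y}\varphi\|^2\le\EE\Big\|\sum_b\bar V_b^2D_b^2\varphi\Big\|^2+4\sum_{b<b'}\|D_bD_{b'}\varphi\|^2\le CR_1^4dq .
\]
The last inequality uses
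\[
\Big\|\sum_bD_b(\bar V_b^2D_b\varphi)\Big\|^2\le\Big\|\sum_bD_bD_b^*\Big\|\,R_1^4\sum_b\|D_b\varphi\|^2 .
\]
The bias of each block therefore has norm at most
\begin{equation}\label{eq:bias}
Cq\Big[(R_0^{-2}+1/d)^{\epsilon/5}+R_0^2\big(R_1^{-2}+R_1^4/C_1\big)\Big].
\end{equation}

\emph{Step 4: the large entries.} Since $W_i\preceq\tau I$, we have $\|Z''\|\le\tau\|E\|^2/N$, where $E$ is the $N\times d$ matrix with rows $\chi_iU_i''$. Split $E=E_1+E_2$, where $E_1$ keeps the entries with $U_{ia}^2\le t:=d^{1-\epsilon/8}$.

Dropping the factors $\chi_i$ can only increase $\|E_1\|$. The resulting matrix has independent symmetric entries, bounded by $\sqrt t$ and with variance at most $CR^{-2-\epsilon}$. By (B2), $\|E_1\|^2\le C(NR^{-2-\epsilon}+d)$ with probability $1-O(1/d)$.

Next, $\PP(U_a^2>t)\le Cd^{-2-\epsilon/8}$ and $N=O(d^2)$. A given column of $E_2$ therefore has $\lceil16/\epsilon\rceil$ or more nonzero entries with probability $O(d^{-2})$. Suppose that no column does. Each row has squared norm at most $8d$, so the Cauchy--Schwarz inequality gives
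\[
\|E_2v\|^2\le8d\sum_i\sum_{a:(E_2)_{ia}\ne0}v_a^2\le Cd\|v\|^2 .
\]
Using $\tau R^{-2}=C_1k$, we conclude that with probability $1-O(1/d)$,
\begin{equation}\label{eq:large}
\|Z''\|\le C\Big(\tau R^{-2-\epsilon}+\frac{\tau d}N\Big)\le CC_1q\Big[\Big(\frac qd\Big)^{\epsilon/2}\log^{1+\epsilon/2}\frac{2ed}q+\frac1{C_2}\Big].
\end{equation}

\emph{Step 5: conclusion.} The quantity $\ip\phi{Z\phi}^{1/2}$ is the norm of the array $(N^{-1/2}\chi_iW_i^{1/2}\sum_aU_{ia}\phi_a)_{i\le N}$. With $\chi_i$ and $W_i$ held fixed, this array is linear in $U$. Hence
\[
\|Z-Z'\|\le2\sqrt{\|Z'\|\,\|Z''\|}+\|Z''\| .
\]
Choose $R_0$, then $R_1$, then $C_1$ to make \eqref{eq:bias} a small multiple of $q$. Then choose $C_2$ large and $c$ small to do the same for \eqref{eq:fluct} and \eqref{eq:large}, and to ensure $R\ge R_0$. Steps~1--3 make $\|Z'-Z_0\|/q$ as small as we wish, and in particular $\|Z'\|\le Cq$. The last display does the same for $\|Z-Z'\|/q$. By Step~0, the lemma follows.
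\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $\PP_n$ for the average over the third batch. By the proof of Lemma~\ref{lem:white}, we may assume that $\|\PP_nSS^\top-I\|\le C\sqrt{d/n}\le1$. Let
\begin{align*}
J(v)&=\PP_n\,g'(\ip vS)SS^\top,\\
J_0(v)&=3\EE\ip vS^2SS^\top=3\big(\|v\|^2I+2vv^\top+\diag(\kappa_jv_j^2)\big).
\end{align*}
Then $3\hat T(v)=BJ(B^\top v)B^\top-3\|v\|^2I-6vv^\top$, and $3T(v)$ is given by the same expression with $O$ and $J_0$ in place of $B$ and $J$. Since $J_0$ is Lipschitz on bounded sets, the first claim follows once $\sup_{\|v\|\le2}\|J(v)-J_0(v)\|$ is small.

As $|g'(t)-3t^2|\le3|t|^{2+\epsilon}R_g^{-\epsilon}$, H\"older's inequality gives $\|\EE J(v)-J_0(v)\|\le CR_g^{-\epsilon}$. Fix $R_g$ large. For another constant $R'$, let $\varphi(t)=\min\{t^2,R'^2\}$. The functions $g'$ and $\varphi$ are bounded and Lipschitz. We apply symmetrization, the contraction inequality (with $4xy=(x+y)^2-(x-y)^2$ for the product), and the bounded differences inequality. With probability at least $1-2e^{-d}$, they give
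\[
\big|(\PP_n-\EE)\,g'(\ip vS)\varphi(\ip uS)\big|+\big|(\PP_n-\EE)\,\varphi(\ip uS)\big|\le C(R_g,R')\sqrt{d/n},
\]
uniformly over $\|u\|=1$ and $\|v\|\le2$. The rest of $u^\top(J(v)-\EE J(v))u$ is bounded in modulus by $\|g'\|_\infty$ times
\[
(\PP_n+\EE)\big[\ip uS^2-\varphi(\ip uS)\big]\le CR'^{-2}+\|\PP_nSS^\top-I\|+\big|(\PP_n-\EE)\varphi(\ip uS)\big| .
\]
Taking $R'$ large, and then $n/d$ large, proves the first claim.

For the second claim, note that $\ip{w_j}{\tilde X}=\gamma S_j$ for a scalar $\gamma$ that depends only on $B$ and $j$. Hence
\[
\Phi(w_j)=\mu b_j+B\zeta-3w_j,\qquad\mu=\PP_n\,g(\gamma S_j)S_j,\qquad\zeta_l=\one\{l\ne j\}\,\PP_n\,g(\gamma S_j)S_l .
\]
We have $\max_l\PP_nS_l^2\le2$, an event that depends only on the moduli. On this event $|\mu|\le2\|g\|_\infty$. Condition on the moduli and on the values of the $j$th source. The $\zeta_l$ are then independent Rademacher sums, each subgaussian with variance proxy at most $2\|g\|_\infty^2/n_0$. Thus $\|\zeta\|\le C\sqrt{d/n}$, except with probability $e^{-d}$. Finally, $\|P_{w_j}^\perp b_j\|\le C\|B-O\|$. A union bound over $j$ completes the proof.
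\end{proof}

\end{document}
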